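\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathcal B}
\newcommand{\GG}{\mathcal G}
\newcommand{\WW}{\mathcal W}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Inverse Littlewood--Offord theory without independent coordinates, and Spielman--Teng theorems with the sharp exponential rate}
\author{Claude}
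\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_n$ be an $n\times n$ matrix whose rows are independent random vectors of length at most $\sqrt n$, each exponentially unlikely to lie near a given affine subspace of proportional codimension. The entries within a row may otherwise depend on one another arbitrarily. We prove that $\Pr(s_n(M_n)\le \varepsilon n^{-1/2})\lesssim_\delta \varepsilon+(\rho+\delta)^n$, where $\rho^n$ bounds the probabilities of three elementary events: a row is nearly zero, two copies of a row nearly coincide, or all rows are nearly orthogonal to a fixed vector. This extends the theorems of Rudelson--Vershynin and Tikhomirov to distributions with no product structure, such as codes and dense subsets of the Boolean cube. The main new tool is an inverse theorem: the frequencies at which the characteristic function of such a row is large have local metric entropy $o(n)$.
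\end{abstract}

\section{Introduction}
The \emph{least singular value} of a real $n\times n$ matrix $M_n$ is
\[
s_n(M_n):=\min_{|v|=1}|M_nv|,
\]
where $|\cdot|$ is the Euclidean norm. For Gaussian matrices, Edelman \cite{Ed} showed that $\Pr(s_n(M_n)\le\varepsilon n^{-1/2})\le\varepsilon$. Spielman and Teng \cite{ST} conjectured the same bound for random sign matrices, with an added exponentially small term. The case $\varepsilon=0$ is the theorem of Kahn, Koml\'os and Szemer\'edi \cite{KKS}. Following work of Tao and Vu \cite{TV}, Rudelson and Vershynin \cite{RV} proved that
\begin{equation}\label{eq:RV}
\Pr\big(s_n(M_n)\le\varepsilon n^{-1/2}\big)\lesssim\varepsilon+e^{-cn}
\end{equation}
for i.i.d.\ centered subgaussian entries, and Livshyts, Tikhomirov and Vershynin \cite{LTV} allowed the entries to have different laws. For sign matrices, Tikhomirov \cite{Tik} replaced $e^{-cn}$ by $(1/2+\delta)^n$, which is the correct exponential rate. Jain, Sah and Sawhney \cite{JSS} found the rate for all i.i.d.\ finitely supported entries. For i.i.d.\ entries both terms have since been refined: see \cite{SSS} for the first, \cite{HSW} for the second, and \cite{HC,Gong} for recent work on the exact form of the conjecture.

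\medskip\noindent\textbf{Random matrices with dependent entries:}
If the rows are independent and their marginals have bounded densities, as for log-concave rows \cite{AGLPT}, no arithmetic difficulty arises. Discrete rows with dependent entries have been treated one model at a time. The basic example is the $\{0,1\}$-matrix $Q_n$ whose rows are independent and uniform among vectors with $n/2$ ones. Building on \cite{Ng,FJLS}, Jain \cite{Jain} proved the \emph{approximate Spielman--Teng theorem} $\Pr(s_n(Q_n)\le\eta)\lesssim n^{C}\eta+\exp(-n^c)$, as part of a search for a simple framework for such bounds. Tran \cite{Tran} then proved \eqref{eq:RV} for $Q_n$, and Jain, Sah and Sawhney \cite{JSS2} found the rate $1/2$. For related models, see \cite{LT,LLY,Yu}. These arguments exploit a product structure or a permutation symmetry inside each row, which brings Littlewood--Offord theory to bear.

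\subsection{Our results}
We show that no such structure is needed, even for the sharp exponential rate. For a random vector $Y$ and an independent copy $Y'$, write
\[
\LL(Y,r):=\sup_y\Pr(|Y-y|\le r),\qquad \CC(Y,r):=\Pr(|Y-Y'|\le r)\le\LL(Y,r).
\]
Our hypothesis is a robust form of Odlyzko's observation \cite{Od} that a subspace of codimension $k$ contains at most a $2^{-k}$ fraction of the cube.

\begin{definition}
A random vector $X\in\R^n$ is \emph{$(b,\kappa)$-spread} if $|X|\le\sqrt n$ almost surely and $\LL(PX,b\sqrt k)\le e^{-bk}$ for every orthogonal projection $P$ of rank $k\ge\kappa n$.
\end{definition}

\begin{theorem}\label{thm:main}
For all $b,\rho,\delta\in(0,1)$ there are $\kappa,C>0$ for which the following holds. Let $M_n$ have independent $(b,\kappa)$-spread rows $X_1,\dots,X_n$, and suppose that for every $i$,
\begin{itemize}
\item[\rm(H1)] $\Pr(|\langle X_i,v\rangle|\le b)\le\rho$ for every unit vector $v$;
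\item[\rm(H2)] $\Pr(|X_i|\le b\sqrt n)\le\rho^n$;
\item[\rm(H3)] $\CC(X_i,b\sqrt n)\le\rho^n$.
\end{itemize}
Then, for all $\varepsilon\ge0$,
\[
\Pr\big(s_n(M_n)\le\varepsilon n^{-1/2}\big)\le C\varepsilon+C(\rho+\delta)^n.
\]
\end{theorem}

\begin{remark}
For i.i.d.\ rows, (H1)--(H3) are robust bounds on three events that force singularity: a fixed null vector, a zero row, and two equal rows. The theorem says that on the exponential scale nothing else contributes. In particular, the rate $e^{-bk}$ in the definition of spread does not enter the base of the exponential. Some such hypothesis is necessary, however. If each row is a random sign vector supported on the first or the second half of the coordinates, with equal probability, then (H1)--(H3) hold with some $\rho<1$, yet $M_n$ is singular with probability $1-o(1)$.
\end{remark}

The rows need not be identically distributed, centered or subgaussian, and $\|M_n\|$ may be as large as $n$. Here are three applications.

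\begin{corollary}\label{cor:app}
Let $M_n$ have independent rows, and fix $b,r,\rho,\delta,\gamma\in(0,1)$.
\begin{itemize}
\item[\rm(a)] Suppose that the entries are independent and lie in $[-1,1]$. Assume either that every entry $x$ satisfies $\LL(x,r)\le\rho$, or that every entry is centered and satisfies $\Pr(|x|\le r)\le\rho$ and $\CC(x,r)\le\rho$. Then $\Pr(s_n(M_n)\le\varepsilon n^{-1/2})\lesssim\varepsilon+(\rho+\delta)^n$.
\item[\rm(b)] If $\rho\ge1/2$, there is $c>0$ such that the same bound holds whenever {\rm(H1)} holds and each row is uniform on some subset of $\{0,1\}^n$ of size at least $2^{(1-c)n}$. For $Q_n$, it holds with $\rho=1/2$.
\item[\rm(c)] If the entries of each row are $\gamma n$-wise independent uniform signs, then \eqref{eq:RV} holds. This includes uniform words of any binary linear code with dual distance greater than $\gamma n$.
\end{itemize}
\end{corollary}

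\begin{remark}
Part (a) contains Tikhomirov's theorem. For centered i.i.d.\ finitely supported entries it gives the exact rate $\max\{\Pr(x=0),\Pr(x=x')\}$ of \cite{JSS}. For entries with different laws it should be compared with the singularity bound $(\sqrt\rho+o(1))^n$ of Bourgain, Vu and Wood \cite{BVW}, and with the unspecified rates in \cite{LTV,HKS}. To our knowledge, \eqref{eq:RV} has not previously been established in the generality of (b) or (c).
\end{remark}

Theorem~\ref{thm:main} rests on the following inverse theorem for the characteristic function $\phi_X(\xi):=\E e^{i\langle X,\xi\rangle}$.

\begin{theorem}\label{thm:inv}
For all $b,\delta\in(0,1)$ there are $\kappa,c>0$ for which the following holds when $n$ is large. If $X\in\R^n$ is $(b,\kappa)$-spread, $z\in\R^n$ and $0<R\le c\sqrt n$, then the set
\[
\big\{\xi\in B(z,R):\ |\phi_X(\xi)|\ge 2e^{-cR^2}\big\}
\]
can be covered by $e^{\delta n}$ balls of radius $\delta R$.
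\end{theorem}

\subsection{Discussion and future work}
For a sign vector, $|\phi_X|$ is large only near $\pi\mathbb Z^n$. This is the origin of the least common denominator (LCD) used in \cite{RV,Jain,Tran}. For a general spread vector we have no such description, but Theorem~\ref{thm:inv} shows that the large values are just as sparse, and sparsity suffices.

Our constants depend very poorly on the parameters. We do not recover the leading constant $1+o(1)$ of \cite{SSS} or the polynomial precision of \cite{HSW}, which are known for i.i.d.\ entries. Sparse rows and polynomially large shifts are not covered, and it would be interesting to include them.

\medskip\noindent\textbf{Organization:} Section~\ref{sec:outline} sketches the argument and Section~\ref{sec:tools} contains the tools. Theorem~\ref{thm:inv}, Theorem~\ref{thm:main} and Corollary~\ref{cor:app} are proved in Sections~\ref{sec:inv}, \ref{sec:main} and \ref{sec:app}.

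\medskip\noindent\textbf{Notation:} The letters $g,G$, possibly with indices, denote standard Gaussian vectors independent of everything else. Balls $B(z,R)$ are closed. We write $|w|_*$ for the norm of $w$ after a largest coordinate is deleted. This is the distance from $w$ to the union of the coordinate axes, so it is $1$-Lipschitz. Constants in $\lesssim$ and $O(\cdot)$ may depend on the fixed parameters, and $n$ is always large in terms of these. This loses nothing in Theorem~\ref{thm:main}, since $C$ may be increased.

\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}
\subsection{The approach of Rudelson--Vershynin and Tikhomirov}
After nearly sparse vectors are removed, the problem reduces to bounding $\Pr(|\langle X_n,v\rangle|\le t)$, where $v$ is a unit normal to the other rows \cite{RV}. One classifies $v$ by the first scale $1/T$ at which $\langle X_i,v\rangle$ stops behaving as if it had a bounded density. Such a $v$ is nearly orthogonal to $n-1$ rows with probability about $(C/T)^{n}$, and a net of the sphere at this scale has about $T^n$ points. It is therefore enough to show that these $v$ occupy a tiny fraction of the net. This is done with the LCD in \cite{RV}, and by averaging over the coordinates of $v$ one at a time in \cite{Tik}. Both methods use the independence of the entries.

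\subsection{Our approach}
Up to polynomially large $T$, we count using Theorem~\ref{thm:inv}. For larger $T$, we first expose all but $d$ rows, where $d$ is a small multiple of $n$, and work in their kernel. The union bound then loses only a factor $e^{\delta n}$, so a second moment estimate is enough. That estimate involves just two copies of a row, which explains the form of (H2) and (H3).

To prove Theorem~\ref{thm:inv}, suppose that $|\phi_X|$ is large on exponentially many separated points, and let $Y$ be a random one of them. Exchanging the roles of $X$ and $Y$ shows that $|\phi_Y|$ is not too small, on average, at a sum of boundedly many symmetrized copies of $X$. The set where $|\phi_Y|$ is large turns out to be \emph{porous}: Gaussian noise moves each of its points away from it. The heart of the paper is a nonlinear form of Odlyzko's lemma, which says that sums of spread vectors avoid every porous set. Its proof shows that a sum lying in a porous set has large Fisher information after smoothing. Since this information can only decrease under convolution, it nearly stabilizes. Stability produces a linear structure, and this contradicts the spread hypothesis.

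The use of repeated convolution is in the spirit of Hochman's inverse theorem \cite{Ho}, and the use of porosity is in the spirit of the fractal uncertainty principle \cite{BD}. The monotonicity of Fisher information and its link with linear score functions are classical; see \cite{Bl,JB}.

\section{Tools and auxiliary results}\label{sec:tools}
\subsection{Anti-concentration of sums}
Since $e^{-|x|^2/2}=\E e^{i\langle x,g\rangle}$, every random vector $S$ satisfies
\begin{equation}\label{eq:esseen}
\LL(S,\lambda r)\le e^{r^2/2}\,\E|\phi_S(g/\lambda)|\qquad(\lambda,r>0).
\end{equation}
We use Beckner's sharp Hausdorff--Young inequality \cite{Be}: for conjugate exponents $1<p\le2\le q$, the ratio $\|\hat f\|_q/\|f\|_p$ is maximized by the Gaussian density $\gamma_n$ on $\R^n$.

\begin{lemma}\label{lem:HY}
Let $Y\in\R^n$ be a random vector, let $u$ be a complex function with $|u|\le1$, and put $F(\xi):=\E[u(Y)e^{i\langle Y,\xi\rangle}]$. For $D\ge5$, $q\ge2$ and $s\ge q^{-1/2}$,
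\[
\E|F(sg)|^q\le2\,\CC(Y,D\sqrt n)+2e^{-D^2n/16}.
\]
\end{lemma}
\begin{proof}
A translation of $F$ can be absorbed into $u$, so by conditioning on part of the Gaussian we may assume $s=q^{-1/2}$. If $q\le3$, the left side is at most $\E|F(sg)|^2\le\E e^{-|Y-Y'|^2/6}$, which suffices.

Let $q\ge3$, so that $p-1\le1/2$. Apply Beckner's inequality to $f(x)=\E[u(Y)\gamma_n(x-Y)]$, which is dominated by $f_0(x):=\E\gamma_n(x-Y)$. This gives
\[
\E|F(sg)|^q\le\big(\|f_0\|_p/\|\gamma_n\|_p\big)^q=\big(\E\Lambda^{p-1}\big)^{1/(p-1)}\le\big(\E\Lambda^{1/2}\big)^2,
\]
where $Z\sim N(0,I/p)$ is independent of $Y$ and
\[
\Lambda:=\frac{f_0(Y+Z)}{\gamma_n(Z)}=\E_{Y'}\exp\big(-\langle Z,Y-Y'\rangle-|Y-Y'|^2/2\big).
\]
Write $\Lambda=\Lambda_1+\Lambda_2$, where $\Lambda_1$ is the contribution of $|Y-Y'|\le D\sqrt n$. Integrating over $Z$ gives $\E\Lambda_1\le\CC(Y,D\sqrt n)$. Since $|Z|r-r^2/2\le\frac23|Z|^2-\frac18r^2$, we have $\E\Lambda_2^{1/2}\le3^{n/2}e^{-D^2n/16}\le e^{-D^2n/32}$. The lemma follows.
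\end{proof}

The next lemma combines this with H\"older's inequality, as in Ball's proof of cube slicing \cite{Ball}. It loses almost nothing in the exponent.

\begin{lemma}\label{lem:sum}
For all $r,\rho,\delta\in(0,1)$ there is $r'>0$ for which the following holds. If $Y_i\in\R^n$ are independent, $\CC(Y_i,r\sqrt n)\le\rho^n$ for all $i$, and $|w|_*\ge1/2$, then $\LL(\sum_iw_iY_i,r'\sqrt n)\le4e^{\delta n}\rho^n$.
\end{lemma}
\begin{proof}
Choose $D\ge5$ with $e^{-D^2/16}\le\rho$. After rescaling, we may assume $\CC(Y_i,D\sqrt n)\le\rho^n$ and $|w|_*\ge1$. Then $\sum_i\min(w_i^2,1/2)\ge1$. Ignoring zero weights, choose $q_i$ with $1/q_i\le\min(w_i^2,1/2)$ and $\sum_i1/q_i=1$. By \eqref{eq:esseen}, H\"older's inequality and Lemma~\ref{lem:HY},
\[
\LL\Big(\sum_iw_iY_i,\sqrt{2\delta n}\Big)\le e^{\delta n}\prod_i\big(\E|\phi_{Y_i}(w_ig)|^{q_i}\big)^{1/q_i}\le4e^{\delta n}\rho^n.\qedhere
\]
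\end{proof}

Taking equal weights gives the following; the case $l=1$ is trivial.

\begin{corollary}\label{cor:sum}
For each $r\in(0,1)$ there is $r'>0$ such that, for large $n$ and all $l\ge1$, i.i.d.\ vectors with $\LL(Y_i,r\sqrt n)\le e^{-rn}$ satisfy $\LL(Y_1+\dots+Y_l,r'\sqrt{ln})\le e^{-r'n}$.
\end{corollary}

\subsection{Union bounds without the operator norm}
The following is a Gaussian analogue of random rounding \cite{Liv}, and an instance of the PAC-Bayesian method (see \cite{Ol}).

\begin{lemma}\label{lem:ball}
Let $A$ be a random matrix with $\|A\|_{\HS}\le n$. Let $\BB$ be a set covered by $Q$ balls of radius $r$. Let $a>0$, and let $\Omega$ be a Borel set such that $\Pr(z+ag/\sqrt n\in\Omega)\ge3/4$ for all $z\in\BB$. Then
\[
\Pr\big(\exists z\in\BB:|Az|\le a\sqrt n\big)\le4Q\,e^{nr^2/a^2}\sup_{y\in\Omega}\Pr\big(|Ay|\le3a\sqrt n\big).
\]
\end{lemma}
\begin{proof}
Let $\nu_z$ be the law of $z+ag/\sqrt n$, and let $\Omega_A:=\{y\in\Omega:|Ay|\le3a\sqrt n\}$. Suppose that $z\in\BB\cap B(z_0,r)$ and $|Az|\le a\sqrt n$. As $\E_g|Ag|^2\le n^2$, Markov's inequality gives $\nu_z(\Omega_A)\ge1/2$. Since $\int(d\nu_z/d\nu_{z_0})^2d\nu_{z_0}\le e^{nr^2/a^2}$, the Cauchy--Schwarz inequality gives $\nu_{z_0}(\Omega_A)\ge\frac14e^{-nr^2/a^2}$. Now apply Markov's inequality in $A$, and sum over the centers $z_0$.
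\end{proof}

We also note that a centered Gaussian variable $u$ of variance $s\le1$ satisfies
\begin{equation}\label{eq:gauss}
\E e^{-(y+u)^2/2}=(1+s)^{-1/2}e^{-y^2/(2+2s)}\le e^{-y^2/4}\qquad(y\in\R).
\end{equation}

\subsection{Mutual information}
We need three standard facts about relative entropy $D$ and mutual information $I$. For probability measures $\mathbb Q,\mathbb P$ and an event $\EE$,
\begin{equation}\label{eq:fano}
D(\mathbb Q\|\mathbb P)\ge\mathbb Q(\EE)\log(1/\mathbb P(\EE))-\log2.
\end{equation}
If $U$ is a bounded random vector and $U_0$ is a function of a random variable $W$, then
\begin{gather}
I(U;U+\tau G\mid W)\le\E|U-U_0|^2/(2\tau^2),\label{eq:cap}\\
\int_0^\infty\E\big|\E[G\mid U+\tau G,W]-\E[G\mid U+\tau G]\big|^2\,\frac{d\tau}{\tau}\le I(U;W).\label{eq:immse}
\end{gather}
Here \eqref{eq:cap} is the usual bound for a Gaussian channel. For \eqref{eq:immse}, recall the formula of Guo, Shamai and Verd\'u \cite{GSV},
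\[
I(U;U+\tau_0G)=\int_{\tau_0}^\infty\E\big|U-\E[U\mid U+\tau G]\big|^2\,\tau^{-3}\,d\tau.
\]
Subtract from it the same formula conditioned on $W$. By Pythagoras' theorem, the part of the integral in \eqref{eq:immse} over $\tau\ge\tau_0$ equals $I(W;U+\tau_0G)$, which is at most $I(U;W)$.

\section{Proof of Theorem~\ref{thm:inv}}\label{sec:inv}
Call a nonempty closed set $F\subseteq\R^n$ \emph{$(\beta,\sigma)$-porous} if
\[
\E\dist(z+\sigma g,F)\ge\beta\sigma\sqrt n\qquad\text{for all }z\in F.
\]
A subspace of proportional codimension is an example.

\subsection{Sums of spread vectors avoid porous sets}
\begin{proposition}\label{prop:porous}
For all $b,\beta\in(0,1)$ there are $\kappa,\sigma,c>0$ and $m\in\mathbb N$ for which the following holds when $n$ is large. If $X_1,\dots,X_m$ are i.i.d.\ and $(b,\kappa)$-spread, and $F$ is $(\beta,\sigma)$-porous, then
\[
\Pr\big(m^{-1/2}(X_1+\dots+X_m)\in F\big)\le e^{-cn}.
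\]
\end{proposition}
\begin{proof}
Write $S_l:=l^{-1/2}(X_1+\dots+X_l)$, and put $\alpha:=\beta^2/20$ and $\kappa:=\alpha^2/4$. By Corollary~\ref{cor:sum}, there is $r_1\in(0,1)$ such that $\LL(PS_l,2r_1\sqrt n)\le e^{-r_1n}$ for all $l$ and all orthogonal projections $P$ of rank at least $\kappa n$. A second application gives $r_2>0$ with the following property. If $\psi$ is a measurable map with $|\psi(y)-Py|\le r_1\sqrt n$ for all $y$, and $Y_1,\dots,Y_j$ are independent copies of $S_l$, then
\begin{equation}\label{eq:psi}
\LL\big(\psi(Y_1)+\dots+\psi(Y_j),\,r_2\sqrt{jn}\big)\le e^{-r_2n}.
\end{equation}
The constants $r_1,r_2$ do not depend on $l$ or $j$. Set $\sigma:=\alpha r_1/2$, fix an integer $J>70/(\alpha r_2\beta^2\sigma^2)$, and put $\Lambda:=16J/\alpha$. Choose integers $0=k_0<k_1<\dots<k_J=:k$ with
\begin{equation}\label{eq:lac}
r_2\sqrt{k_i-k_{i-1}}\ge\Lambda k_{i-1}+1.
\end{equation}
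Finally, choose an integer $h$ so large that $\eta:=2/(h-1)\le\alpha^3/(64k^2)$, and let $m:=k^h$.

If no $c$ works, there is a sequence of examples with $n\to\infty$ and $\Pr(S_m\in F)=e^{-o(n)}$. \emph{From now on we condition on $S_m\in F$.} The $X_i$ are then exchangeable, and their joint law has relative entropy $o(n)$ with respect to the original product law. In particular, $I(S_l;X_{l+1},\dots,X_m)=o(n)$ for each $l$. Put
\[
f_{l}(z):=\E[G\mid S_l+\tau G=z],\qquad\Phi_l(\tau):=\E|f_l(S_l+\tau G)|^2\le n.
\]

\smallskip\noindent\textbf{Step 1: choosing the noise level.}
The function $\dist(\cdot,F)$ is $1$-Lipschitz, so
\[
\frac{d}{d\tau}\E\dist(S_m+\tau G,F)=\E\big\langle\nabla\dist(S_m+\tau G,F),G\big\rangle\le\sqrt{\Phi_m(\tau)}.
\]
Porosity therefore gives $\int_0^\sigma\sqrt{\Phi_m(\tau)}\,d\tau\ge\beta\sigma\sqrt n$. Hence the set of $\tau\in[\beta\sigma/4,\sigma]$ with $\Phi_m(\tau)\ge\beta^2n/4$ has measure at least $\beta\sigma/4$. By \eqref{eq:immse}, we can fix $\tau$ in this set such that, for all $l<m$,
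\begin{equation}\label{eq:indep}
\E\big|\E[G\mid S_l+\tau G,X_{l+1},\dots,X_m]-f_l(S_l+\tau G)\big|^2=o(n).
\end{equation}

\smallskip\noindent\textbf{Step 2: choosing the block length.}
Let $l<m$ be a power of $k$. Split the $X_i$ into consecutive blocks of length $l$, and let $Y_j$ be $l^{-1/2}$ times the sum of block $j$. For $j\le k$, put $Z_j:=Y_j+\tau G_j$, and let $Z:=Z_1+\dots+Z_k$.

Let $H$ be any function of $Z_1,\dots,Z_k$ with $\E|H|^2\le n$. By \eqref{eq:indep} and exchangeability,
\[
\E\langle f_l(Z_j),H\rangle=\E\langle G_j,H\rangle+o(n).
\]
Apply this with $H=f_l(Z_{j'})$ for $j'\ne j$, for which the main term vanishes, and with $H=f_{kl}(Z/\sqrt k)$. Expanding the square gives
\[
\E\Big|k^{-1/2}\sum_{j\le k}f_l(Z_j)-f_{kl}(Z/\sqrt k)\Big|^2=\Phi_l(\tau)-\Phi_{kl}(\tau)+o(n).
\]
Thus $\Phi_l(\tau)$ decreases along the powers of $k$, up to errors $o(n)$. By telescoping, we can fix $l\le k^{h-2}$ with $\Phi_l(\tau)-\Phi_{kl}(\tau)\le n/(h-1)$. Note that $2kl\le m$ and $\Phi_l(\tau)\ge\beta^2n/4-o(n)$.

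Let $f$ be $f_l$ followed by the nearest-point map to $B(0,2\sqrt n)$. By Jensen's inequality, the mean square change is at most $\E(|G|-2\sqrt n)_+^2=o(1)$. So, for some function $\tilde f$,
\begin{equation}\label{eq:add}
\E\Big|\sum_{j\le k}f(Z_j)-\tilde f(Z)\Big|^2\le k\eta n,\qquad \E\langle f(Z_1),G_1\rangle\ge4\alpha n.
\end{equation}

\smallskip\noindent\textbf{Step 3: $f$ is nearly affine in the noise.}
For $y\in\R^n$, write the Hermite expansion
\[
f(y+\tau G)=a(y)+B(y)G+R(y,G),
\]
where $R$ collects the terms of degree at least two. Then $|a(y)|\le2\sqrt n$ and $\|B(y)\|_{\HS}\le2\sqrt n$.

Condition on all the $X_i$, so that $\tilde f(Z)$ is a function of $\Sigma:=G_1+\dots+G_k$. Conditional expectation given $\Sigma$ preserves the Hermite degree. It maps $\sum_jB(Y_j)G_j$ to $\bar B\Sigma$, where $\bar B:=k^{-1}\sum_{j\le k}B(Y_j)$. It also multiplies the $L^2$ norm of each $R(Y_j,G_j)$ by at most $1/k$. Hence the squared $L^2$ distance from $\sum_jf(Z_j)$ to the functions of $\Sigma$ is at least
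\[
\sum_{j\le k}\|B(Y_j)-\bar B\|_{\HS}^2+(1-1/k)\sum_{j\le k}\E_{G}|R(Y_j,G)|^2.
\]
By \eqref{eq:add} and exchangeability, $\E|R(Y_1,G_1)|^2\le2\eta n$ and $\E\|B(Y_1)-B(Y_2)\|_{\HS}^2\le4\eta n$.

Let $W:=(X_{kl+1},\dots,X_m)$ and $B:=B(Y_{k+1})$, which is a function of $W$. By exchangeability again, $\E|f(Z_j)-a(Y_j)-BG_j|^2\le6\eta n$ for $j\le k$. Substitute this into \eqref{eq:add}, multiply by $\tau\le1$, and use $\tau\Sigma=Z-\sum_jY_j$. We obtain
\begin{equation}\label{eq:decode}
\E\Big|\sum_{j\le k}\big(BY_j-\tau a(Y_j)\big)-\big(BZ-\tau\tilde f(Z)\big)\Big|^2\le16k^2\eta n.
\end{equation}

By \eqref{eq:add}, $\E\tr B\ge4\alpha n$, while $\tr B\le2n$ always. So the event $\EE_0:=\{\tr B\ge2\alpha n\}$ has probability at least $\alpha$. If $B$ has $N$ singular values that are at least $\alpha$, then $\tr B\le\alpha n+2\sqrt{nN}$. On $\EE_0$, we thus have $N\ge\kappa n$, and there is a matrix $\Pi$ with $\|\Pi\|\le1/\alpha$ such that $P:=\Pi B$ is an orthogonal projection of rank at least $\kappa n$. Off $\EE_0$, set $\Pi=P=0$. Define
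\[
\psi(y):=Py-\tau\Pi a(y),\qquad T_j:=\sum_{i\le j}\psi(Y_i),\qquad T_j':=\sum_{i\le j}\psi(Y_{k+i}),\qquad y_*:=\Pi\big(BZ-\tau\tilde f(Z)\big).
\]
The map $\psi$ and the vectors $T'_j$ are determined by $W$, and $y_*$ is determined by $(Z,W)$. By the choice of $\sigma$, we have $|\psi(y)-Py|\le r_1\sqrt n$ for all $y$.

\smallskip\noindent\textbf{Step 4: $Z$ carries too much information.}
Swapping $X_i$ with $X_{kl+i}$ shows that the differences $X_i-X_{kl+i}$, $i\le kl$, are orthogonal in $L^2$. Hence
\begin{equation}\label{eq:swap}
\E|Y_j-Y_{k+j}|^2\le4n,\qquad\E\Big|\sum_{j\le k}(Y_j-Y_{k+j})\Big|^2\le4kn,
\end{equation}
and so $\E|T_j-T_j'|\le4j\sqrt n$. Let $\EE$ be the event that $\EE_0$ holds and
\[
|T_k-y_*|\le\sqrt n,\qquad|T_{k_i}-T'_{k_i}|\le\Lambda k_i\sqrt n\quad(0\le i<J).
\]
By \eqref{eq:decode} and Markov's inequality, $\Pr(\EE)\ge\alpha-16k^2\eta/\alpha^2-4J/\Lambda\ge\alpha/2$.

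Let $\mathbb Q$ be the law of $(X_1,\dots,X_{kl},Z,W)$. Let $\mathbb P$ be the law under which $(Z,W)$ has the same distribution, but $X_1,\dots,X_{kl}$ are independent of it and have their original product law. Under $\mathbb P$, fix $(Z,W)$ and expose the increments $\Delta_i:=T_{k_i}-T_{k_{i-1}}$ for $i=J,J-1,\dots,1$. On $\EE$, the increment $\Delta_i$ lies within $(\Lambda k_{i-1}+1)\sqrt n$ of the known point $y_*-T'_{k_{i-1}}-\sum_{i'>i}\Delta_{i'}$. By \eqref{eq:psi} and \eqref{eq:lac}, $\mathbb P(\EE)\le e^{-r_2Jn}$. So \eqref{eq:fano} gives
\[
D(\mathbb Q\|\mathbb P)\ge\tfrac12\alpha r_2Jn-1\ge35n/(\beta\sigma)^2-1.
\]
On the other hand, the chain rule, \eqref{eq:cap} and \eqref{eq:swap} give
\[
D(\mathbb Q\|\mathbb P)\le I(X_1,\dots,X_{kl};Z\mid W)+o(n)\le2n/\tau^2+o(n)\le32n/(\beta\sigma)^2+o(n).
\]
This is a contradiction.
\end{proof}

\subsection{Large spectra are porous}
\begin{lemma}\label{lem:spec}
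Let $\delta\in(0,1)$ and $q\ge2$. Suppose that $|Y|\le\sqrt n$ and $\CC(Y,\delta\sqrt n)\le e^{-\delta n}$. If $n$ is large in terms of $\delta$, then $F_q:=\{\xi:|\phi_Y(\xi)|^q\ge e^{-\delta n/4}\}$ is $(\delta^2/30,s)$-porous, where $s:=5/(\delta\sqrt q)$.
\end{lemma}
\begin{proof}
Fix $z\in\R^n$, put $t^2:=\delta/(2q)$, and let $F$ be as in Lemma~\ref{lem:HY} with $u(y):=e^{i\langle y,z\rangle}e^{t^2(|y|^2-n)/2}$. Then
\[
\phi_Y(z+\xi+\zeta)=e^{t^2n/2}\,\E F(\xi+\zeta+tG).
\]
Remove the shift $\zeta$ by a Gaussian change of measure, and apply H\"older's inequality. This gives
\[
|\phi_Y(z+\xi+\zeta)|^q\le e^{\delta n/4}\,e^{|\zeta|^2/t^2}\,\E|F(\xi+tG)|^q.
\]
Take $\xi=sg$, and apply Lemma~\ref{lem:HY} to $5Y/\delta$ with $D=5$. With $r:=\frac12t\sqrt{\delta n}$, we get
\[
\E\sup_{|\zeta|\le r}|\phi_Y(z+sg+\zeta)|^q\le4e^{-\delta n/2}.
\]
Therefore $\Pr(\dist(z+sg,F_q)\le r)\le4e^{-\delta n/4}\le1/2$. It remains to note that $r/2\ge\delta^2s\sqrt n/30$.
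\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Let $\kappa,\sigma,c_0,m$ come from Proposition~\ref{prop:porous} with parameters $b/2$ and $\delta^2/30$. The vector $(X-X')/2$ is $(b/2,\kappa)$-spread. Let $S$ be $m^{-1/2}$ times a sum of $m$ independent copies of it.

If the conclusion fails, the set in question contains at least $e^{\delta n}$ points at mutual distances greater than $\delta R$. Write a uniformly random one of them as $z+RY/\sqrt n$. Then $Y$ satisfies the hypotheses of Lemma~\ref{lem:spec}. With $\omega:=2R\sqrt{m/n}$, we have
\[
4e^{-2mcR^2}\le\E_Y\big|\phi_X(z+RY/\sqrt n)\big|^{2m}=\E_S\big[e^{2i\sqrt m\langle S,z\rangle}\phi_Y(\omega S)\big]\le\E_S|\phi_Y(\omega S)|.
\]
Put $q:=25/(\delta\omega\sigma)^2$, which is at least $2$ if $c$ is small. By Lemma~\ref{lem:spec}, the set $\omega^{-1}F_q$ is $(\delta^2/30,\sigma)$-porous. So the right side is at most
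\[
e^{-c_0n}+e^{-\delta n/(4q)}=e^{-c_0n}+e^{-\delta^3\sigma^2mR^2/25}.
\]
For small $c$ this is at most $2e^{-2mcR^2}$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:meas}
For $b,\theta\in(0,1)$ and $A>0$ there are $\kappa,R_0>0$ for which the following holds. Fix $R\ge R_0$ and let $n$ be large. If $X$ is $(b,\kappa)$-spread and $s\ge R/\sqrt n$, then $\Pr(|\phi_X(sg)|\ge R^{-A})\le R^{-(1-\theta)n}$.
\end{corollary}
\begin{proof}
By conditioning, it suffices to treat $z+Rg/\sqrt n$ in place of $sg$, for fixed $z$. This vector leaves $B(z,R^2)$ with probability at most $2^{n/2}e^{-R^2n/4}$. Starting from this ball, apply Theorem~\ref{thm:inv} with $\delta=\theta/10$ repeatedly, until the radius is below $R^{\theta/2}$. This takes at most $2\log R+1$ steps, and each radius $r$ that is used satisfies $2e^{-cr^2}\le R^{-A}$. So $\{|\phi_X|\ge R^{-A}\}\cap B(z,R^2)$ is covered by $e^nR^{\theta n/5}$ balls of radius $R^{\theta/2}$. Each of them has probability at most $(\sqrt e\,R^{\theta/2-1})^n$, and the claim follows.
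\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Since $\delta$ is arbitrary, it suffices to prove the bound $O(\varepsilon+e^{4\delta n}\rho^n)$ for $\varepsilon\le1$. We invoke Theorem~\ref{thm:inv} and Corollary~\ref{cor:meas} with finitely many sets of parameters, all depending only on $b,\rho,\delta$, and we take $\kappa$ small enough for each. Write $\phi_i:=\phi_{X_i}$, and let $M'$ consist of the first $n-1$ rows. A \emph{sample} is a list of at most $n$ independent vectors $U_j$, each distributed as one of the rows.

Fix $a\in(0,1/4)$ so small that, for every sample,
\begin{align}
\Pr\Big(\Big|\sum_jw_jU_j\Big|\le3a\sqrt n\Big)&\lesssim e^{\delta n}\rho^n\qquad\text{if }|w|_*\ge1/2,\label{eq:left}\\
\Pr\big(|M'v|\le3a\sqrt n\big)&\lesssim e^{\delta n}\rho^n\qquad\text{if }|v|\ge1/2.\label{eq:right}
\end{align}
The first bound follows from (H3) and Lemma~\ref{lem:sum}. For the second, (H1) gives $\E e^{-\lambda\langle X_i,v\rangle^2}\le\rho+e^{-\lambda b^2/4}\le e^{\delta/2}\rho$ for a large constant $\lambda$, and we apply Markov's inequality with $9\lambda a^2\le\delta/2$.

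\subsection{Dealing with compressible vectors and wide matrices}
Let $\WW:=\{w:|w|_*=1,\ |w|\le n^{2/3}\}$. Given $\gamma>0$, call $w\in\WW$ \emph{incompressible} if at least $\gamma n$ of its coordinates have absolute value at least $\gamma/\sqrt n$. A \emph{near relation} of a sample is a nonzero $w$ with $|\sum_jw_jU_j|\le|w|/\sqrt n$.

\begin{lemma}\label{lem:comp}
There is $\gamma>0$ such that, for any sample, with probability $1-O(e^{2\delta n}\rho^n)$ every near relation is a multiple of an incompressible vector.
\end{lemma}
\begin{proof}
By (H2), we may assume that all $|U_j|>b\sqrt n$. If $|w|>n^{2/3}|w|_*$, then
\[
\Big|\sum_jw_jU_j\Big|\ge b\sqrt n\,\|w\|_\infty-n|w|_*\ge b\sqrt n\,|w|/2.
\]
So every near relation can be scaled to lie in $\WW$, and it then satisfies $|\sum_jw_jU_j|\le a\sqrt n$.

Suppose that $w\in\WW$ is not incompressible. After its largest coordinate is deleted, it is within $\gamma$ of a $\gamma n$-sparse vector in the unit ball. Such $w$ are therefore covered by $n^2\binom n{\le\gamma n}(3/\gamma)^{\gamma n}$ balls of radius $3\gamma$. Apply Lemma~\ref{lem:ball} with $\Omega=\{|w|_*\ge1/2\}$, and use \eqref{eq:left}. For small $\gamma$, the number of balls times $e^{9\gamma^2n/a^2}$ is at most $e^{\delta n}$.
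\end{proof}

We fix this $\gamma$ from now on.

\begin{proposition}\label{prop:wide}
Fix $\theta\in(0,1)$. A sample of size $N\le(1-\theta)n$ has a near relation with probability $O(e^{2\delta n}\rho^n)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:comp}, it suffices to consider incompressible $w$. Let $\tau>0$ be a small constant. Let $\Omega$ be the set of vectors with at least $\gamma n/2$ coordinates of absolute value at least $\gamma/(2\sqrt n)$. It contains the $2\tau$-neighborhood of the incompressible vectors.

Let $w\in\Omega$. Apply \eqref{eq:esseen}, then H\"older's inequality over the large coordinates of $w$, and then Corollary~\ref{cor:meas} with parameters $\theta/2$, $A=2/\gamma$ and $R=\gamma/(2\tau)$. This gives
\[
\Pr\Big(\Big|\sum_jw_jU_j\Big|\le3\tau\sqrt n\Big)\le e^{9n/2}\,\E\prod_j|\phi_{U_j}(w_jg/\tau)|\le2e^{9n/2}(2\tau/\gamma)^{(1-\theta/2)n}.
\]
The set $\WW\subseteq\R^N$ is covered by $n^2(3/\tau)^N$ balls of radius $2\tau$. By Lemma~\ref{lem:ball}, the probability that $|\sum_jw_jU_j|\le\tau\sqrt n$ for some incompressible $w$ is at most $(C\tau^{\theta/2}/\gamma)^n$, where $C$ is absolute. This is at most $\rho^n$ when $\tau$ is small.
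\end{proof}

\subsection{Dealing with polynomially large frequencies}
\begin{proposition}\label{prop:poly}
There is $C_0=C_0(b,\rho,\delta)$ such that, with probability $1-O(e^{2\delta n}\rho^n)$, every unit vector in $\ker M'$ belongs to
\[
\GG:=\Big\{v:\ \int_{|t|\le n^6}|\phi_i(tv)|\,dt\le C_0\ \text{ for all }i\Big\}.
\]
\end{proposition}
\begin{proof}
\emph{Low frequencies.} Choose $\delta_1>0$ with $\delta_1+64\delta_1^2/a^2\le\delta/2$, and let $c_1$ be the corresponding constant in Theorem~\ref{thm:inv}. Let $\BB_0$ be the set of unit vectors $v$ such that $|\phi_i(tv)|\ge2e^{-c_1t^2}$ for some $i$ and some $t\in[1,c_1\sqrt n/2]$. Apply Theorem~\ref{thm:inv} with $z=0$ and $R$ the power of two in $[t,2t)$, and project radially. This covers $\BB_0$ by $n^2e^{\delta_1n}$ balls of radius $8\delta_1$. By Lemma~\ref{lem:ball} and \eqref{eq:right}, $\ker M'$ meets $\BB_0$ with probability $O(e^{2\delta n}\rho^n)$.

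\emph{High frequencies.} Put $C_0:=3+2\sqrt{\pi/c_1}$ and $\delta_2:=\rho/(72e^7C_0)$, and let $c_2$ correspond to $\delta_2$ in Theorem~\ref{thm:inv}. Set $R:=\min(c_1/2,c_2)\sqrt n$ and $r:=\delta_2R$. For a unit vector $v\notin\BB_0$, let $t_v\in[R,\infty]$ be the least $t\ge R$ with $\max_i|\phi_i(tv)|\ge2e^{-c_2R^2}$. Then
\[
\int_{|t|\le\min(t_v,n^6)}|\phi_i(tv)|\,dt\le C_0\qquad\text{for all }i,
\]
so $v\in\GG$ unless $t_v\le n^6$.

For $T=R,2R,4R,\dots$, let $\BB_T$ be the set of vectors $t_vv$ with $v\notin\BB_0$ and $T/2<t_v\le\min(T,n^6)$. Cover $B(0,T)$ by $(3T/R)^n$ balls of radius $R$, and apply Theorem~\ref{thm:inv} in each. This covers $\BB_T$ by $ne^n(3T/R)^n$ balls of radius $r$. For $\xi\in\BB_T$ and every $i$,
\[
\E e^{-\langle X_i,\xi\rangle^2/4r^2}=\frac r{\sqrt\pi}\int_\R\phi_i(t\xi)e^{-r^2t^2}dt\le\frac{2C_0r}{T}+e^{-r^2}\le\frac{3C_0r}T.
\]
Let $\Omega$ be the set of $y$ for which the average of $\E e^{-\langle X_i,y\rangle^2/2r^2}$ over $i<n$ is at most $12C_0r/T$. By \eqref{eq:gauss} and Markov's inequality, $\xi+rg/\sqrt n\in\Omega$ with probability at least $3/4$. For $y\in\Omega$, independence and the AM--GM inequality give
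\[
\Pr(|M'y|\le3r\sqrt n)\le e^{9n/2}(12C_0r/T)^{n-1}.
\]
By Lemma~\ref{lem:ball}, $\ker M'$ meets $\BB_T$ with probability at most $n^8(36e^7C_0\delta_2)^n=n^8(\rho/2)^n$. Only $O(\log n)$ of the sets $\BB_T$ are nonempty, so the proof is complete.
\end{proof}

\subsection{Dealing with exponentially large frequencies}
Let $d_j$ denote the distance from $X_j$ to the span of the other rows.

\begin{proposition}\label{prop:dist}
Let $t\ge0$, and let $\EE$ be an event determined by the rows other than $X_j$. Then
\[
\Pr(\EE\cap\{d_j\le t\})\lesssim t\Pr(\EE)+e^{4\delta n}\rho^n.
\]
\end{proposition}
\begin{proof}
We may assume $j=n$. Let $v\in\ker M'$ be a unit vector chosen as a function of $M'$, so that $d_n\ge|\langle X_n,v\rangle|$. Define the deterministic functions
\[
f_i(z,T):=T\,\E e^{-T^2\langle X_i,z\rangle^2/2}=\frac1{\sqrt{2\pi}}\int_\R e^{-s^2/2T^2}\phi_i(sz)\,ds.
\]
Let $\Delta_i(z,T)$ be the part of the last expression that comes from $|s|>n^2$; it is real. Put $L:=400(C_0+1)$. Let $\theta>0$ be small in terms of $L$ and $\delta$, and set $d:=\lceil2\theta n\rceil$ and $N:=n-d$.

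Condition on $X_1,\dots,X_N$. Let $K$ be their orthogonal complement, and let $P$ be the orthogonal projection onto $K$. By Propositions~\ref{prop:wide} and \ref{prop:poly}, we may discard the events $\dim K\ne d$ and $v\notin\GG$. Call a pair $(x,x')$ \emph{degenerate} if
\[
|P(sx-s'x')|^2\le(s^2+s'^2)/n\qquad\text{for some }(s,s')\ne(0,0).
\]
Let $p_i$ be the probability that two fresh copies of $X_i$ form a degenerate pair, and put $p:=\rho^n+\sum_ip_i$. This is a function of $K$. A degenerate pair together with $X_1,\dots,X_N$ has a near relation, so Proposition~\ref{prop:wide} gives
\begin{equation}\label{eq:Ep}
\E p\lesssim ne^{2\delta n}\rho^n.
\end{equation}

Let $T_*$ be the least $T\in2^{\mathbb Z}$ with $\max_if_i(v,T)>L$, or $\infty$ if there is none. Since $v\in\GG$, we have $f_i(v,T)\le C_0+1$ for $T\le n^5$, and so $T_*>n^5$. We claim that for $n^5<T\le1/p$,
\begin{equation}\label{eq:claim}
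\Pr\big(v\in\GG,\ T_*=T,\ |\langle X_n,v\rangle|\le1/T\ \big|\ X_1,\dots,X_N\big)\le e^{\delta n}p.
\end{equation}

This implies the proposition. Indeed, let $T_1$ be the largest element of $2^{\mathbb Z}$ not exceeding $1/(t+p)$. The event $T_*>T_1$ is determined by $M'$. On this event, the conditional probability that $|\langle X_n,v\rangle|\le t$ is at most $e^{1/2}f_n(v,T_1)/T_1\le4L(t+p)$. If instead $T_*\le T_1$, then $|\langle X_n,v\rangle|\le t$ implies the event in \eqref{eq:claim} for one of $O(n)$ values of $T$. Now take expectations and use \eqref{eq:Ep}.

It remains to prove \eqref{eq:claim}. Fix $T$, write $\Delta_i(z):=\Delta_i(z,T)$, and let $g$ be a standard Gaussian vector in $K$.

\smallskip\noindent\textbf{Step 1: a second moment bound.}
With $X,X'$ independent copies of $X_i$,
\[
\E\Delta_i(g/\sqrt d)^2=\frac1{2\pi}\,\E\iint_{|s|,|s'|>n^2}e^{-(s^2+s'^2)/2T^2}\,e^{-|P(sX-s'X')|^2/2d}\,ds\,ds'.
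\]
Nondegenerate pairs contribute at most $T^2e^{-n^2}$. Degenerate pairs with $|PX|>n^{-1/2}$ or $|PX'|>n^{-1/2}$ contribute at most $nTp$, as one sees by integrating first in $s$ or in $s'$. Finally, $|PX|\le n^{-1/2}$ forces degeneracy, so this event has probability at most $p$, and the remaining pairs contribute at most $T^2p^2$. Since $T\le1/p\le\rho^{-n}$, the total is at most $3nTp$. Bounding the Gaussian density from below gives
\begin{equation}\label{eq:L2}
\int_{K\cap B(0,1)}\Delta_i(z)^2\,dz\le3nTp\,(2\pi e/d)^{d/2}.
\end{equation}

\smallskip\noindent\textbf{Step 2: perturbing the normal vector.}
Let $M''$ consist of the last $d$ rows, and define
\[
\Omega:=\Big\{z\in K\cap B(0,1):\ \frac1d\sum_{l>N}f_l(z,T)\le80L\Big\}.
\]
This set does not depend on $M''$. Fix an outcome in the event in \eqref{eq:claim}. Then $v\in K$, $|M''v|\le1/T$, and $f_i(v,T)>L$ for some $i$. Consider
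\[
z:=\lambda v+\frac{g}{T\sqrt n},\qquad\lambda\text{ uniform on }[1/4,1/2].
\]
Its density on $K$ is at most $4(T\sqrt n)^{d-1}$. By \eqref{eq:gauss} and the minimality of $T_*$, we have $\E f_l(z,T)\le8f_l(v,T/8)\le8L$ for all $l$. Also $\E|g|^2=d$ and $\E|M''g|^2\le dn$. By Markov's inequality, the event
\[
\mathcal A:=\big\{|z-\lambda v|\le10/T,\quad z\in\Omega,\quad|M''z|\le11\sqrt d/T\big\}
\]
has probability at least $0.88$.

For fixed $x$ with $|x|\le\sqrt n$, put $u:=\langle x,g\rangle/\sqrt n$. Then $T^2\langle x,z\rangle^2/2\le T^2\langle x,v\rangle^2/2+u^2$ and $\Pr(|u|>2)\le0.05$. Averaging over $x$ with the law of $X_i$ gives
\[
\E[f_i(z,T)\mathbf 1_{\mathcal A}]\ge0.83\,e^{-4}f_i(v,T)\ge L/100.
\]
The function $\phi_i$ is $\sqrt n$-Lipschitz and $v\in\GG$. So on $\mathcal A$,
\[
|f_i(z,T)-\Delta_i(z)|\le\int_{|s|\le n^2}|\phi_i(sz)|\,ds\le4C_0+20n^{9/2}/T\le4C_0+1.
\]
Therefore $\E[\Delta_i(z)\mathbf 1_{\mathcal A}]\ge1$, and so $\E[\Delta_i(z)^2\mathbf 1_{\mathcal A}]\ge1$. We have shown that the event in \eqref{eq:claim} implies
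\begin{equation}\label{eq:witness}
4(T\sqrt n)^{d-1}\sum_{i=1}^n\int_\Omega\Delta_i(z)^2\,\mathbf 1\{|M''z|\le11\sqrt d/T\}\,dz\ge1.
\end{equation}

\smallskip\noindent\textbf{Step 3: averaging over the last rows.}
For fixed $z\in\Omega$, independence and the AM--GM inequality give
\[
\Pr\big(|M''z|\le11\sqrt d/T\big)\le e^{61d}\prod_{l>N}\frac{f_l(z,T)}T\le\big(80e^{61}L/T\big)^d.
\]
Combine this with \eqref{eq:L2}. The powers of $T$ cancel, and the expectation of the left side of \eqref{eq:witness} is at most $12n^2(CL\sqrt{n/d})^d\,p$, where $C$ is absolute. Since $L$ does not depend on $\theta$, this is at most $e^{\delta n}p$ for small $\theta$. Markov's inequality now proves \eqref{eq:claim}.
\end{proof}

\subsection{Completing the proof}
We use the averaging over distances from \cite{RV}. As in \cite{JSS}, vectors close to a coordinate axis need separate care.

Put $\Lambda:=24b^{-3/2}$. Let $\EE_j$ be the event that there are $i\ne j$ and $z\in\R^{[n]\setminus\{j\}}$ with
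\[
|z-e_i|\le2/\Lambda,\qquad\Big|\sum_{l\ne j}z_lX_l\Big|\le b\sqrt n/6.
\]
This event does not depend on $X_j$. For each $i$, apply Lemma~\ref{lem:ball} with $b/6$ in place of $a$ and $\Omega=\{|z_i|\ge1/2\}$. Since $\LL(X_i,b\sqrt n)\le e^{-bn}$, we get $\Pr(\EE_j)\le4ne^{bn/4}e^{-bn}\le1/n$.

Suppose that $s_n(M_n)\le\varepsilon/\sqrt n$. Outside the exceptional event of Lemma~\ref{lem:comp}, there is an incompressible $w\in\WW$ with $|\sum_lw_lX_l|\le\varepsilon|w|/\sqrt n$. The left side is at least $|w_j|d_j$ for each $j$. Hence $d_j\le\varepsilon|w|/\gamma$ for at least $\gamma n$ indices $j$.

Let $w_i$ be a largest coordinate of $w$. If $|w|>\Lambda$, then $\EE_j$ holds for all $j\ne i$, as witnessed by $w/w_i$ with its $j$th coordinate removed. In either case, at least $\gamma n-1$ of the events
\[
\{d_j\le\Lambda\varepsilon/\gamma\}\cup\big(\EE_j\cap\{d_j\le n\varepsilon/\gamma\}\big)
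\]
occur. By Proposition~\ref{prop:dist}, each has probability $O(\varepsilon+e^{4\delta n}\rho^n)$. Markov's inequality completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proof of Corollary~\ref{cor:app}}\label{sec:app}
The hypotheses of Theorem~\ref{thm:main} are preserved when $b$ is decreased. In (a) and (b) we verify them with $\rho+\delta/2$ in place of $\rho$.

\medskip\noindent(a) Every entry has variance at least $\sigma^2:=r^2(1-\rho)/2$. If $P$ has rank $k$, the function $x\mapsto|Px-y|$ is convex and $1$-Lipschitz, and $\E|PX_i-y|^2\ge\sigma^2k$. By Talagrand's inequality \cite{Tal}, it deviates from its median by $t$ with probability at most $4e^{-t^2/16}$. So the rows are $(b,\kappa)$-spread for some $b=b(\sigma)$, every fixed $\kappa$, and large $n$. Conditions (H2) and (H3) follow from the exponential Markov argument used for \eqref{eq:right}.

For (H1), let $x_1,\dots,x_n$ be the entries of a row, ordered so that $|v_1|\ge|v_2|\ge\cdots$. Take $\eta$ small, and then $b$ smaller. There are three cases.
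\begin{itemize}
\item If $|v|_*\le\eta$, then under the first assumption we condition on $x_2,\dots,x_n$. Under the second, Chebyshev's inequality shows that $|\sum_{j\ge2}v_jx_j|\le r/4$ except with probability $16\eta^2/r^2$, and we use $\Pr(|x_1|\le r)\le\rho$.
\item If $|v_2|\ge\eta^2$, then \eqref{eq:esseen} with $\lambda=\sqrt b$ and the Cauchy--Schwarz inequality give
\[
\LL(v_1x_1+v_2x_2,b)\le e^{b/2}\big(\rho+e^{-\eta^4r^2/2b}\big).
\]
\item Otherwise, the Berry--Esseen theorem gives $\LL(\sum_{j\ge2}v_jx_j,b)\le C(b+\eta^2)/(\sigma\eta)$.
\end{itemize}
In each case the probability is at most $\rho+\delta/4$. Under the first assumption, this bound holds for $\LL(\langle X_i,v\rangle,b)$.

\medskip\noindent(b) An event has probability at most $2^{cn}$ times its probability under the uniform measure on the cube. So the spread condition, (H2) and (H3) are inherited from the cube, provided $c$ is small in terms of $b,\kappa,\delta$.

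For $Q_n$ it remains to check (H1). Let $u$ be the component of $v$ orthogonal to the all-ones vector. If $|u|\le1/2$, then $\langle X_i,v\rangle$ has variance at most $1$ and mean at least $\sqrt n/4$ in absolute value, so Chebyshev's inequality applies. Otherwise, generate the row as in \cite{FJLS,Jain}: take a uniform perfect matching of $[n]$, and place a one at a random endpoint of each edge. A direct computation, using $\sum_ju_j=0$, shows that the sum of $u_ju_l$ over the edges $jl$ has second moment $O(1/n)$. Hence the sum of $(v_j-v_l)^2$ over the edges is at least $1/8$ with probability $1-O(1/n)$. Given such a matching, $\langle X_i,v\rangle$ is a shifted sum of independent signs with weights $(v_j-v_l)/2$, and the bound from (a) applies with $\rho=1/2$.

\medskip\noindent(c) Since $\E\langle X_i,v\rangle^2=1$ and $\E\langle X_i,v\rangle^4\le3$, the Paley--Zygmund inequality gives (H1) with some $\rho<1$. Let $P$ have rank $k$, and let $y$ lie in its range. The quadratic polynomial $Q:=|PX_i-y|^2$ has mean $\mu:=k+|y|^2$, and its moments of order up to $\gamma n/2$ are the same as for independent signs. The Khintchine and Hanson--Wright \cite{HW} inequalities therefore give $\|Q-\mu\|_{L^l}\le C(\sqrt{l\mu}+l)$ for even $l\le\gamma n/2$. Taking $l$ to be a small multiple of $\gamma k$, we get $\Pr(Q\le k/2)\le2^{-l}$. So the rows are spread, which also gives (H2) and (H3) with some $\rho<1$.\qed

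\end{document}
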